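# Closed-form variational lower bounds that converge to the exact likelihood of latent variable models

Claude

*Autonomous unpublished manuscript*

## Abstract

Generalized linear latent variable models (GLLVMs) are widely used for multi-response data, but their marginal likelihood is intractable. The extended variational approximation (EVA) of Korhonen, Hui, Niku and Taskinen replaces it by a closed-form objective built from a second-order Taylor expansion. We show that this objective is not a lower bound, that it can be unbounded, and that its maximizer can be inconsistent.

We then embed EVA in a hierarchy of closed-form objectives. For any response distribution and link whose density is continuous in the linear predictor, the hierarchy gives true lower bounds that converge to the exact marginal log-likelihood. For analytic log-densities, it needs only $N$ derivatives at one point and an explicit envelope. For a regular observational unit with $m$ responses, the error is then $O(m^{-r})$ when $N=2r+1$, and at most $C\exp[-c\{N\log(1+m/N)+\log^2N\}]$ in general. No valid lower bound using the same information improves these rates, apart from the constants. For fixed $m$ and growing order, the resulting estimator is asymptotically efficient.

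## 1 Introduction

In community ecology, psychometrics and related fields, many correlated responses are recorded on each observational unit. GLLVMs describe such data through a few Gaussian latent variables, which must be integrated out to obtain the likelihood. Hui et al. (2017) handled this integral by a Gaussian variational approximation (VA), which has a closed form only for selected distributions and links.

Korhonen et al. (2021) removed that restriction with EVA, a form of delta method variational inference (Braun and McAuliffe, 2010; Wang and Blei, 2013). Their Theorem 1 gives a closed-form objective for any smooth exponential family and link. It does not control the error of this objective. They left higher-order expansions and large-sample properties as open questions.

Other work supplies parts of what is missing. For logistic responses, Marlin et al. (2011) and Komodromos et al. (2024) give arbitrarily tight closed-form bounds. Their limit is the Gaussian VA objective, which lies strictly below the log-likelihood unless the posterior is Gaussian. The bounds of Challis and Barber (2012), Burda et al. (2016) and Bamler et al. (2019) go beyond Gaussian VA, but are evaluated by numerical integration or simulation. Higher-order Laplace approximations and adaptive quadrature achieve high polynomial accuracy in the number of responses (Raudenbush et al., 2000; Bianconcini, 2014), as do the posterior approximations of arXiv:2612.38360, but they do not give closed-form lower bounds. Cui and Xu (2026) study the exact maximum likelihood estimator when the numbers of units and responses both grow.

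In this article we construct objectives that are at once universal, closed-form, lower bounds, and exact in the limit. To our knowledge no earlier construction has all four properties. We use the squared Hermite densities of Gallant and Nychka (1987), which Cai et al. (2024) used for score-based variational inference. We bound their entropy by a matrix logarithm. This bound is an instance of the operator Jensen inequality (Davis, 1957), and we show that it is asymptotically exact. Bach (2022) uses moment matrices to bound partition functions in the opposite direction. We also replace the Taylor polynomial by a conformal re-expansion, a classical summation device, with an explicit remainder.

Section 2 reviews GLLVMs and shows how EVA can fail. Section 3 presents the new bounds, their accuracy and their use for inference. Section 4 gives explicit constants for common response types, and Section 5 discusses limitations. Proofs are in Appendix A.

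## 2 Generalized linear latent variable models

For units $i=1,\dots,n$, let $u_i\sim N_p(0,I)$ independently. Given $u_i$, the responses $y_{ij}$, $j=1,\dots,m$, are independent with linear predictors
$$\eta_{ij}(u_i)=\alpha_i+\beta_{0j}+x_i^\top\beta_j+u_i^\top\lambda_j .$$
Let $l_{ij}(\eta)$ be the log-density of the observed $y_{ij}$ as a function of the linear predictor. It incorporates the link and any dispersion parameter $\phi_j$. With $\Psi$ denoting all model parameters, put
$$h_i(u)=\sum_j l_{ij}\{\eta_{ij}(u)\}-\tfrac12|u|^2,\qquad L_i=(2\pi)^{-p/2}\int e^{h_i(u)}du,\qquad \ell(\Psi)=\sum_i\log L_i .$$
We assume $0<L_i<\infty$ and write $\pi_i\propto e^{h_i}$ for the posterior. The standard normal density and distribution function are $\varphi$ and $\Phi$.

### 2.1 Variational approximations

For $a_i\in\mathbb R^p$ and positive definite $A_i$, put $\tilde\eta_{ij}=\eta_{ij}(a_i)$ and $\sigma_{ij}^2=\lambda_j^\top A_i\lambda_j$. Let $\xi$ collect the variational parameters. With its additive constant restored, the formula in Theorem 1 of Korhonen et al. (2021) is
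$$\ell_{\rm EVA}(\Psi,\xi)=\sum_{i,j}\Big\{l_{ij}(\tilde\eta_{ij})+\tfrac12 l_{ij}''(\tilde\eta_{ij})\sigma_{ij}^2\Big\}+\frac12\sum_i\{\log\det A_i-|a_i|^2-\operatorname{tr}A_i+p\}.\tag{1}$$
It is known that a Taylor approximation need not preserve a lower bound. In GLLVMs this has serious consequences, which higher-order Taylor polynomials do not remove.

**Proposition 1.** *The following hold for every data set.*

*(a) In the beta GLLVM with logit link and free dispersion parameters, $\ell_{\rm EVA}$ is unbounded above.*

*(b) In the Bernoulli-logit and negative binomial GLLVMs, using the Taylor polynomial of any order at least four makes the objective unbounded above.*

*(c) Consider the Bernoulli-logit GLLVM with $p=1$ and no covariates or row effects. Then $\sup(\ell_{\rm EVA}-\ell)\ge n\log2$. Moreover, restricting $\Psi$ to $U=\{\sum_j(|\beta_{0j}|+|\lambda_j|)<1\}$ lowers $\sup\ell_{\rm EVA}$ by at least $n(\log 2-1/2)$. Hence, for fixed $m$, global maximization of (1) is inconsistent at every true parameter in $U$.*

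## 3 Extended variational approximations of arbitrary order

### 3.1 A closed-form lower bound

Let $\mathbb E$ denote expectation over $Z\sim N_p(0,I)$, whose density is $\varphi_p$. Let $H_\gamma$ be the orthonormal Hermite polynomials, and let $\mathcal P_K$ be the polynomials of degree at most $K$.

To $(a_i,A_i)$ we add a unit vector $c_i=(c_{i\gamma})_{|\gamma|\le K}$, and we set $P_i=\sum_\gamma c_{i\gamma}H_\gamma$. The variational distribution $q_i$ is the law of $a_i+A_i^{1/2}z$, where $z$ has density $P_i^2\varphi_p$. Define
$$b_i=\mathbb E[P_i^2Z],\qquad \Sigma_i=\mathbb E[P_i^2ZZ^\top],\qquad G_i=\big(\mathbb E[P_i^2H_\gamma H_{\gamma'}]\big)_{|\gamma|,|\gamma'|\le K},$$
$$w_{ijk}=\sum_{|\gamma|=k}(k!/\gamma!)^{1/2}\,\mathbb E[P_i^2H_\gamma]\,e_{ij}^{\gamma},\qquad e_{ij}=A_i^{1/2}\lambda_j/\sigma_{ij}.$$
If $\sigma_{ij}=0$, any unit vector $e_{ij}$ may be used. These expectations are Gaussian moments, so they are explicit quadratic forms in $c_i$. The matrix $G_i$ is positive definite.

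Call $\psi:\mathbb R\to\mathbb R$ *elementary* if the line splits into finitely many intervals, on each of which $\psi$ is a finite linear combination of functions $t^se^{bt}$. For such $\psi$, the integral $I_k(\psi,\sigma)=\int\psi(\sigma x)H_k(x)\varphi(x)dx$ is a finite linear combination of terms
$$\int_{x_0}^{x_1}x^se^{bx}\varphi(x)\,dx=\frac{\partial^s}{\partial b^s}\Big[e^{b^2/2}\{\Phi(x_1-b)-\Phi(x_0-b)\}\Big].$$
Given elementary functions $\psi_{ij}$, define
$$\begin{aligned}\ell_K(\Psi,\xi)={}&\sum_{i,j}\sum_{k=0}^{2K}w_{ijk}I_k(\psi_{ij},\sigma_{ij})-\sum_i c_i^\top\log(G_i)\,c_i\\&+\frac12\sum_i\Big[\log\det A_i-|a_i|^2-2a_i^\top A_i^{1/2}b_i-\operatorname{tr}\{(A_i-I)\Sigma_i\}\Big].\end{aligned}\tag{2}$$
This is a closed form in the following sense: it is a finite expression in standard functions, $\Phi$, and square roots and logarithms of positive definite matrices. Its evaluation cost is linear in $nm$. For fixed $K$ the cost is polynomial in $p$, and for fixed $p$ it is polynomial in $K$.

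Formula (1) is the case of (2) in which $K=0$ and $\psi_{ij}$ is the quadratic Taylor polynomial of $l_{ij}(\tilde\eta_{ij}+t)$. We instead use *minorants*, meaning that $\psi_{ij}(t)\le l_{ij}(\tilde\eta_{ij}+t)$ for all $t$.

**Theorem 1.** *Fix $\Psi$. Suppose each $l_{ij}$ is continuous and $|l_{ij}(\eta)|\le Ce^{C|\eta|}$ for some $C$.*

*(a) For any elementary minorants, any $K$ and any $\xi$,*
$$\ell_K(\Psi,\xi)+\sum_i{\rm KL}(q_i\|\pi_i)\le\ell(\Psi).$$
*The maximum of $\ell_K$ over $c_1,\dots,c_n$ is non-decreasing in $K$.*

*(b) Fix any $a_i$ and $A_i$. There are elementary minorants $\psi_{ij}^{(N)}(t)$ that converge pointwise to $l_{ij}(\tilde\eta_{ij}+t)$ and satisfy $\sup_N|\psi^{(N)}_{ij}(t)|\le C'e^{C'|t|}$. For every such sequence,*
$$\max_{c_1,\dots,c_n}\ell_K(\Psi,\xi)\longrightarrow\ell(\Psi)\qquad\text{as }\min(K,N)\to\infty .$$

No exponential family structure, differentiability or concavity is needed.

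The growth condition can also be removed, and the density may be allowed to vanish. Clip each $l_{ij}$ to $[-T^2,T]$, and let $\bar L_i$ be the resulting integral. The clipped product of densities is at most the original one unless some factor has been raised. In that case it is at most $e^{mT-T^2}$. Thus $L_i\ge\bar L_i-e^{mT-T^2}$, and together with Fatou's lemma this gives $\bar L_i\to L_i$. Substituting the bound of Theorem 1 for $\bar L_i$ gives closed-form lower bounds that approach $L_i$ for every density continuous in $\eta$.

### 3.2 Higher-order Taylor expansions

Like EVA, the next minorants are built from derivatives at the single point $\tilde\eta_{ij}$. They require the following condition, verified in Section 4 for all response types treated by Korhonen et al. (2021).

**(A)** For some $\kappa>0$, each $l_{ij}$ extends holomorphically to the strip $|\operatorname{Im}z|<\pi/(2\kappa)$. For known functions $B_{ij}$, all real $\eta$ and all $z$ in the strip,
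$$|l_{ij}'''(\eta+z)|\le B_{ij}(\eta)e^{\kappa|\operatorname{Re}z|/2}.$$

Drop the indices, and evaluate $l$, its derivatives and $B$ at $\tilde\eta$. With ${k\brack s}$ the unsigned Stirling numbers of the first kind, put
$$v=1-e^{-\kappa|t|},\qquad\theta_k^\pm=\frac1{k!}\sum_{s=0}^k{k\brack s}\frac{s!\,l^{(s+3)}}{(s+3)!\,(\pm\kappa)^{s}},\qquad R_N(t)=B|t|^3v^{N-2}e^{\kappa|t|}.$$
For $N\ge3$, define the elementary function
$$\psi^{(N)}(t)=l+l't+\tfrac12l''t^2+t^3\sum_{k=0}^{N-3}\theta_k^{\operatorname{sign}t}v^k-\tfrac12R_N(t).\tag{3}$$

**Lemma 1.** *Under (A), $0\le l(\tilde\eta+t)-\psi^{(N)}(t)\le R_N(t)$ for all real $t$.*

Theorem 1 therefore applies to (3). We denote the resulting objective by $\ell_{K,N}$. Its simplest member adds one term per response to EVA:
$$\ell_{0,3}=\ell_{\rm EVA}-\sum_{i,j}B_{ij}(\tilde\eta_{ij})\,\sigma_{ij}^3\Big\{(b^3+3b)e^{b^2/2}\Phi(b)+\frac{b^2}{\sqrt{2\pi}}\Big\}\Big|_{b=\kappa\sigma_{ij}}\ \le\ \ell(\Psi).$$

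Let $\Delta_i(K,N)\ge0$ be $\log L_i$ minus the supremum, over $(a_i,A_i,c_i)$, of unit $i$'s contribution to $\ell_{K,N}$. Put
$$\omega(x)=m\min(x^2,1)+x^2,\qquad \mathcal E(N,m)=N\log(1+m/N)+\log^2N .$$
Let $\hat u_i$ maximize $h_i$, and write $\hat\eta_{ij}=\eta_{ij}(\hat u_i)$ and $\hat A_i=\{-\nabla^2h_i(\hat u_i)\}^{-1}$. We call unit $i$ *$M$-regular* if
$$\max_j|\lambda_j|\le M,\qquad\sum_j\{|l_{ij}''(\hat\eta_{ij})|+B_{ij}(\hat\eta_{ij})\}\le Mm,\qquad h_i(u)\le h_i(\hat u_i)-\frac{\omega(|u-\hat u_i|)}{M}\ \ \text{for all }u.$$
The last condition asks for a well-separated posterior mode. It does not require concavity.

**Theorem 2.** *Assume (A). The positive constants below depend only on $p,\kappa,M$ and, where indicated, the integer $r\ge1$.*

*(a) If unit $i$ is $M$-regular, $N\ge2r+1$ and $K\ge3r-3$, then $\Delta_i(K,N)\le C_rm^{-r}$.*

*(b) If unit $i$ is $M$-regular, $N\ge3$ and $K\ge CN^{16}$, then for every $m\ge1$,*
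$$\Delta_i(K,N)\le Ce^{-c\,\mathcal E(N,m)}.$$

*(c) In place of regularity, suppose $l_{ij}''\le0$ and $B_{ij}\le M|l_{ij}''|$. If $s_i^2=\max_j\lambda_j^\top\hat A_i\lambda_j\le1$, then $\Delta_i(K,N)\le C_rs_i^{2r}$ for the orders in (a).*

The rates in (a) and (b) cannot be improved by changing the variational family, or by giving up closed forms. Fix $\Psi$ and the envelopes $B_{ij}$. A *rule of order $N$* is any function $\mathcal T$ of a point $a$ and of the values $l_{ij}^{(k)}\{\eta_{ij}(a)\}$, $0\le k\le N$, with the following property: $\mathcal T\le\log L_i$ for all log-densities satisfying (A) with envelopes $B_{ij}+1$.

Our bound, built with these enlarged envelopes and maximized over $(A_i,c_i)$, is such a rule. Theorem 2(a) and (b) apply to it with $M+1$ in place of $M$.

**Theorem 3.** *Assume (A), let unit $i$ be $M$-regular, and let $\sum_j|\lambda_j|^2\ge m/M$. With constants as in Theorem 2, every rule of order $N\ge3$ satisfies*
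$$\log L_i-\sup_a\mathcal T\ \ge\ \begin{cases}c_r\,m^{-r}&\text{if }N\le2r+1,\\ c\,e^{-C\mathcal E(N,m)}&\text{if }N\le m.\end{cases}$$
*The second bound holds for all $N\ge3$ if also $h_i(u)\ge h_i(\hat u_i)-M\omega(|u-\hat u_i|)$ for all $u$.*

All these conditions can hold with one $M$ for every $m$. An example is $p=1$, $\eta_{ij}(u)=u$ and $l_{ij}(\eta)=-1-\tanh^2(\kappa\eta/4)$. Thus $\mathcal E(N,m)$ is the right exponent over the whole range of $N$ and $m$.

### 3.3 Inference and ordination

Let $\hat\Psi$ maximize $\ell$ over a parameter set $\Theta$. Let $(\tilde\Psi,\tilde\xi)$, with $\tilde\Psi\in\Theta$, maximize $\ell_{K,N}$ to within $1/n$. Put $\delta_n=1/n+\sum_i\Delta_i(K,N)$, evaluated at $\hat\Psi$. We take all these quantities to be measurable. Because $\ell_{K,N}$ is a lower bound everywhere, its accuracy matters only at $\hat\Psi$.

**Corollary 1.** *Assume (A).*

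*(a) With $\tilde q_i$ the fitted variational distributions and $\tilde\pi_i$ the posteriors at $\tilde\Psi$,*
$$\{\ell(\hat\Psi)-\ell(\tilde\Psi)\}+\sum_i{\rm KL}(\tilde q_i\|\tilde\pi_i)\le\delta_n .$$
*However $m$ varies with $n$, there are deterministic $k_n$ such that $\delta_n\to0$ in probability whenever $K,N\ge k_n$.*

*(b) Let $m$ be fixed, the units identically distributed, and $\Theta$ a fixed compact set. Suppose that:*

- *the expectation of $\log L_1$ is uniquely maximized at an interior point $\Psi_0$;*
- *$\log L_1$ and its first two derivatives are continuous and dominated on $\Theta$ by an integrable variable;*
- *at $\Psi_0$, the covariance of the score and the expected negative Hessian equal the same positive definite matrix $\mathcal I$.*

*If $\delta_n\to0$ in probability, then $\sqrt n(\tilde\Psi-\hat\Psi)\to0$ in probability and $\sqrt n(\tilde\Psi-\Psi_0)\to N(0,\mathcal I^{-1})$ in distribution.*

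By (a) and Pinsker's inequality, $\delta_n\to0$ also implies that the fitted joint law of all $n$ latent vectors approaches their plug-in posterior in total variation. For ordination one may plot the variational means $a_i+A_i^{1/2}b_i$.

## 4 Bounds for some common types of GLLVMs

Condition (A) holds with $\kappa=2$ in each case below. The envelopes are derived in Appendix A.7.

### 4.1 Overdispersed counts

For negative binomial responses with log link and mean $\mu=e^\eta$, we may take
$$B=\tfrac65|l''|=\frac65\,\frac{\mu(1+\phi y)}{(1+\phi\mu)^2}.$$
For Poisson responses, $B=|l''|=\mu$. Theorem 2(c) applies to both.

### 4.2 Binary responses

For the logit link, $B=\frac65|l''|=\frac65\mu(1-\mu)$, so Theorem 2(c) applies. For the probit link, $B=17$. For the complementary log-log link, $B=e^\eta$ when $y=0$ and $B=59$ when $y=1$. These envelopes make the orders in Corollary 1 explicit.

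**Corollary 2.** *(a) For the logit or probit link with fixed $m$ and uniformly bounded loadings, $\delta_n\to0$ when $N=\lceil\exp(C\sqrt{\log n})\rceil$ and $K=\lceil CN^{16}\rceil$, with $C$ large enough. One evaluation of the objective then takes $n^{1+o(1)}$ operations.*

*(b) Consider logit or Poisson responses without covariates or row effects. Let $\Theta_n$ be the set of parameters for which $|\beta_{0j}|,|\lambda_j|\le M$, $\sum_j\lambda_j\lambda_j^\top\succeq mI/M$, and each function $u\mapsto\sum_jl_{ij}\{\eta_{ij}(u)\}$ has a maximizer of norm at most $M\sqrt{\log n}$. If $m\ge n^{b}$ with $b>0$, and $r>1/b$, then*
$$\sup_{\Psi\in\Theta_n}\Big\{\ell(\Psi)-\sup_\xi\ell_{3r-3,\,2r+1}(\Psi,\xi)\Big\}\to0 .$$

The feasible set of Cui and Xu (2026) is contained in such a $\Theta_n$. On that set, at any polynomial growth rate of $m$, a fixed order reproduces all likelihood ratio statistics up to $o(1)$.

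### 4.3 Semi-continuous data

For Tweedie responses with log link and power $1<\nu<2$,
$$B=|l''|=\phi^{-1}\{y(\nu-1)e^{(1-\nu)\eta}+(2-\nu)e^{(2-\nu)\eta}\}.$$
Theorem 2(c) again applies.

### 4.4 Proportions data

For beta responses with logit link,
$$B=4+2\phi\,|\operatorname{logit}y|+4\phi^2 .$$
Thus $\ell_{K,N}$ is a convergent lower bound in the model where EVA is unbounded.

## 5 Discussion

The EVA formula extends to closed-form lower bounds that recover the exact likelihood. This also answers the question of Korhonen et al. (2021) about higher-order expansions. Raw Taylor polynomials can make the objective unbounded, whereas the same derivatives, arranged as in (3), attain the optimal rate.

Several limitations remain. Theorem 3 concerns derivatives at one point, and does not apply to minorants or quadrature rules that use several points. We have not optimized the degree $K$, the envelopes or the dependence on $p$. For growing $m$ we prove that the likelihoods are equivalent, but we do not prove asymptotic normality. Finally, we report no numerical experiments. Proposition 1 concerns global maxima, so it does not contradict the good empirical performance of EVA under local optimization.

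## Appendix A Proofs and derivations

### A.1 Proof of Proposition 1

(a) With $D=\Gamma'/\Gamma$ and $\mu=1/(1+e^{-\eta})$, the beta log-density satisfies
$$l'=1-2\mu+\phi\mu(1-\mu)\{\operatorname{logit}y+D(1+\phi-\phi\mu)-D(1+\phi\mu)\}.\tag{4}$$
As $\mu\to0$, the ratio $l''/\mu$ tends to $-2+\phi\{\operatorname{logit}y+D(1+\phi)-D(1)\}$, which is positive for large $\phi$. We can therefore choose parameters with $a_1=0$ and $\sum_jl_{1j}''(\tilde\eta_{1j})|\lambda_j|^2>p$. Taking $A_1=\tau I$ and $\tau\to\infty$ sends (1) to infinity.

(b) The Taylor polynomial of order $2k$ or $2k+1$ contributes $\sum_{s\le k}l^{(2s)}(\tilde\eta)\sigma^{2s}/(2^ss!)$. Let $\varsigma(\eta)=\log(1+e^\eta)$. In both models, taking $\phi_j=1$, the derivative $l^{(2k)}$ is a negative multiple of $\varsigma^{(2k)}$. For $k\ge2$, the function $\varsigma^{(2k)}$ is not identically zero and has integral zero, so it is negative somewhere. Put every $\tilde\eta_{ij}$ at such a point, take non-zero loadings, and let $A_i=\tau I$. The leading term of the objective is a positive multiple of $\tau^k$.

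(c) Take $\lambda_1=\tau$, all other model parameters zero, $a_i=(2y_{i1}-1)\tau^{-1/2}$ and $A_i=1$. By symmetry $\ell=-nm\log2$, whereas $\ell_{\rm EVA}\to-n(m-1)\log2$ as $\tau\to\infty$.

On the other hand, $l''\le0$, $\log A-A+1\le0$ and $l(\eta)\le-\log2+|\eta|/2$. Maximizing over $a_i$ gives, on $U$,
$$\ell_{\rm EVA}/n\le-m\log2+\tfrac12\sum_j|\beta_{0j}|+\tfrac18\Big(\sum_j|\lambda_j|\Big)^2\le-m\log2+\tfrac12.\qquad\square$$

### A.2 Proof of Theorem 1

For non-zero $P\in\mathcal P_K$, not necessarily normalized, let $c$ be its coefficient vector and $G=(\mathbb E[P^2H_\gamma H_{\gamma'}])$. Define
$$\mathcal S_K(P)=c^\top\log(G)c-\mathbb E[P^2\log P^2],$$
$$J_t(x,y)=\frac{\{x-(x^2+t)y\}^2}{x^2+t}=\frac{x^2}{x^2+t}-2xy+(x^2+t)y^2 .$$

**Lemma 2.** *We have*
$$\mathcal S_K(P)=\int_0^\infty\min_{Q\in\mathcal P_K}\mathbb EJ_t(P,Q)\,dt,$$
*and the integrand is at most $\min(1,\mathbb EP^4/t^2)$. For fixed $P$, $\mathcal S_K(P)$ decreases to zero as $K\to\infty$.*

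*Proof.* Apply $\log x=\int_0^\infty\{(1+t)^{-1}-(x+t)^{-1}\}dt$ to $G$ and to $P^2$. Fubini's theorem applies because $\mathbb E[P^2|\log P^2|]<\infty$. Since $|c|^2=\mathbb EP^2$,
$$\mathcal S_K(P)=\int_0^\infty\Big\{\mathbb E\frac{P^2}{P^2+t}-c^\top(G+tI)^{-1}c\Big\}dt .$$
The identity follows from
$$c^\top(G+tI)^{-1}c=\max_{Q\in\mathcal P_K}\mathbb E[2PQ-(P^2+t)Q^2].$$
The choices $Q=0$ and $Q=P/t$ give the bound on the integrand.

Polynomials are dense in $L^4(\varphi_p)$. Approximating the bounded function $P/(P^2+t)$ in that norm shows that the integrand decreases to zero for each $t$. Dominated convergence completes the proof. $\square$

From now on we consider one unit and drop $i$. Put $t_j=\lambda_j^\top A^{1/2}z$.

(a) Condition the generating function $e^{s^\top Z-|s|^2/2}$ on $e^\top Z$, where $|e|=1$, and compare coefficients. For $|\gamma|=k$ this gives
$$\mathbb E[H_\gamma(Z)\mid e^\top Z=x]=(k!/\gamma!)^{1/2}e^\gamma H_k(x).$$
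Expanding $P^2$ in Hermite polynomials, we obtain $\mathbb E[P^2\psi_j(t_j)]=\sum_kw_{jk}I_k(\psi_j,\sigma_j)$.

The square bracket in (2) is the $q$-expectation of $\log\det A-|u|^2+|z|^2$. Also $\log q(u)=\log P^2(z)+\log\varphi_p(z)-\frac12\log\det A$. Consequently
$$\log L-\ell_K={\rm KL}(q\|\pi)+\mathcal S_K(P)+\sum_j\mathbb E\big[P^2\{l_j(\tilde\eta_j+t_j)-\psi_j(t_j)\}\big].\tag{5}$$
All three terms are non-negative. For fixed $P$, only $\mathcal S_K(P)$ depends on $K$, and it is non-increasing. This proves (a).

(b) Split $[-N,N]$ into intervals of length $1/N$. Let $\psi_j^{(N)}$ be the infimum of $l_j(\tilde\eta_j+\cdot)$ on each interval, and let it be $-C'e^{C'|t|}$ outside $[-N,N]$. These minorants have the stated properties.

Now take any such sequence. Write the posterior density of $z$ as $e^{Y}\varphi_p$. The growth condition gives $Y\in L^2(\varphi_p)$. Hence the functional $F\mapsto\mathbb E[F^2\log F^2-F^2Y]$ is continuous on $L^4(\varphi_p)$. At $F=P$ it equals ${\rm KL}(q\|\pi)$.

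At the bounded function proportional to $e^{Y/2}1_{|z|\le R}$ with $\mathbb EF^2=1$, the functional equals $-\log\pi(|z|\le R)$. This tends to zero as $R\to\infty$. By density, some normalized polynomial $P$ therefore makes the first term of (5) as small as we wish. For this $P$, the second term tends to zero by Lemma 2, and the third by dominated convergence. $\square$

### A.3 Proof of Lemma 1

Write $l(\tilde\eta+z)=l+l'z+\frac12l''z^2+z^3\rho(z)$. Then $\rho(z)=\frac12\int_0^1(1-x)^2l'''(\tilde\eta+xz)dx$, so
$$|\rho(z)|\le\tfrac16Be^{\kappa|\operatorname{Re}z|/2}.\tag{6}$$
The maps $z_\pm(v)=\mp\kappa^{-1}\log(1-v)$ send the unit disc into the strip. The identity $\{-\log(1-v)\}^s=s!\sum_k{k\brack s}v^k/k!$ shows that $\rho\{z_\pm(v)\}=\sum_k\theta_k^\pm v^k$. By (6), the modulus of this function is at most
$$\tfrac16B\big(|1-v|^{1/2}+|1-v|^{-1/2}\big).$$
For $v=xe^{\mathrm i\vartheta}$ with $0<x<1$ and $|\vartheta|\le\pi$, we have $2\sqrt x\,|\vartheta|/\pi\le|1-v|\le2$. The two terms in parentheses therefore have means over $\vartheta$ at most $\sqrt2$ and $\sqrt2\,x^{-1/4}$. Cauchy's formula with $x\uparrow1$ gives $|\theta_k^\pm|\le B/2$.

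For real $t$, the terms with $k\ge N-2$ thus sum in modulus to at most $\frac12Bv^{N-2}/(1-v)$. Multiplying by $|t|^3$ gives $\frac12R_N(t)$, which proves the lemma. $\square$

### A.4 Proof of Theorem 2

Constants $c,C$ may change from line to line. They never depend on $m$, $N$ or $K$.

**Common estimates.** Take $a=\hat u$ and $A=\hat A$, and write $B_j=B_j(\hat\eta_j)$. Put $\epsilon=m^{-1/2}$ in (a) and (b), and $\epsilon=s_i$ in (c). The case $s_i=0$ is trivial. In all three parts,
$$|t_j|\le C\epsilon|z|,\qquad\sum_jB_j|t_j|^2\le C|z|^2.\tag{7}$$
For a regular unit this follows from $cI/m\preceq A\preceq CI/m$. In (c) it follows from the definition of $s_i$ and from $\sum_j|l_j''(\hat\eta_j)|\lambda_j\lambda_j^\top\preceq A^{-1}$.

Define
$$V(z)=h(\hat u+A^{1/2}z)-h(\hat u)+\tfrac12|z|^2=\sum_jt_j^3\rho_j(t_j),\qquad g=e^{V/2},\qquad\mathcal R=\sum_jR_{N,j}(t_j).$$
The posterior density of $z$ is proportional to $g^2\varphi_p$. By (6) and (7),
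$$|V(z)|\le C\epsilon|z|^3e^{C\epsilon|z|},\qquad\mathcal R(z)\le C\epsilon|z|^3e^{C\epsilon|z|}\big(1-e^{-C\epsilon|z|}\big)^{N-2}.\tag{8}$$
The first bound also holds for complex $z$ with $|\operatorname{Im}z|\le c/\epsilon$, where $V$ is holomorphic. For a regular unit,
$$g^2\varphi_p(z)\le e^{-c\,\omega(\epsilon|z|)}.\tag{9}$$
In (c), the concave function $V-|z|^2/2$ vanishes at zero. By (8) it is at most $-|z|^2/4$ for $|z|\le c/\epsilon$. It is therefore at most $-\frac14\min(|z|^2,c|z|/\epsilon)$ everywhere. In either case,
$$\mathbb Eg^2\le C,\qquad\mathbb E\big[g^21_{|Z|>\epsilon^{-1/3}}\big]\le C\exp(-c\epsilon^{-2/3}).\tag{10}$$

Put $\mathcal D(F)=\mathbb E[F^2\log(F^2/g^2)-F^2+g^2]$. Take a non-zero $P\in\mathcal P_K$, let $q$ correspond to its normalization, and write $\nu_1=\mathbb EP^2$ and $\nu_0=\mathbb Eg^2$. Then
$$\mathcal D(P)=\nu_1{\rm KL}(q\|\pi)+\nu_1\log(\nu_1/\nu_0)-\nu_1+\nu_0\ge\nu_1{\rm KL}(q\|\pi).$$
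Since $\mathcal S_K$ is homogeneous of degree two, (5) and Lemma 1 give
$$\Delta(K,N)\,\mathbb EP^2\le\mathcal D(P)+\mathcal S_K(P)+\mathbb E[P^2\mathcal R].\tag{11}$$
In particular, $P=1$ gives $\Delta\le C$.

**Parts (a) and (c).** Here constants may depend on $r$. Since $\Delta\le C$, we may assume that $\epsilon$ is small. Write $O_*(\epsilon^k)$ for a function bounded in modulus by $C\epsilon^ke^{C|z|}$. Cauchy's estimate gives $|l_j^{(k)}(\hat\eta_j+t)|\le C_kB_je^{\kappa|t|/2}$ for $k\ge3$ and real $t$. By (7) and Taylor's theorem,
$$V=\sum_{k=1}^{r-1}V_k+O_*(\epsilon^r),\qquad V_k=\sum_j\frac{l_j^{(k+2)}(\hat\eta_j)}{(k+2)!}\,t_j^{k+2}=O_*(\epsilon^k).$$
Give $V_k$ weight $k$. A product of the $V_k$ with total weight $s$ is $O_*(\epsilon^s)$ and has degree at most $3s$ in $z$.

Let $P$ consist of the terms of weight less than $r$ in the series $\exp(\frac12\sum_kV_k)$. Then $P\in\mathcal P_{3r-3}$ and $P=1+O_*(\epsilon)$. Hence $\mathbb EP^2\ge1/2$, and (8) gives $\mathbb E[P^2\mathcal R]\le C\epsilon^{2r}$.

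On the ball $|z|\le\epsilon^{-1/3}$, the functions $V$ and $V_k$ are bounded, so $P-g=O_*(\epsilon^r)$ there. By $\log x\le x-1$, the integrand of $\mathcal D(P)$ on this ball is at most $(P^2-g^2)^2/g^2=O_*(\epsilon^{2r})$. Outside the ball it is at most $P^4+P^2|V|+g^2=O_*(1)+g^2$. The Gaussian tail and (10) now give $\mathcal D(P)\le C\epsilon^{2r}$.

To bound $\mathcal S_K(P)$, put
$$Q_t^0=P\sum_{k=0}^{r-1}\frac{(1-P^2)^k}{(1+t)^{k+1}}.$$
Summing the geometric series gives $J_t(P,Q_t^0)\le\{(1-P^2)/(1+t)\}^{2r}$. Let $Q_t\in\mathcal P_{3r-3}$ consist of the terms of $Q_t^0$ of weight less than $r$. The summand $k=0$ is retained in full, so $Q_t-Q_t^0=(1+t)^{-2}O_*(\epsilon^r)$. Thus
$$J_t(P,Q_t)\le2J_t(P,Q_t^0)+2(P^2+t)(Q_t-Q_t^0)^2=(1+t)^{-2}O_*(\epsilon^{2r}).$$
Lemma 2 gives $\mathcal S_K(P)\le C\epsilon^{2r}$, and (11) proves (a) and (c).

**Part (b).** We first record an approximation lemma. Put $W(z)=e^{|z|^2/16}$, so that $\mathbb EW^4<\infty$.

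**Lemma 3.** *Let $d\ge2p+2$ and $K\ge pd$. Let $F$ be smooth and compactly supported, with $|\partial^dF|\le D$ for each coordinate derivative $\partial$. Then some $Q\in\mathcal P_K$ satisfies*
$$|F-Q|\le C_pDK^p(4ep/K)^{d/2}\,W.$$

*Proof.* Expand $F(2x)=\sum_\gamma F_\gamma H_\gamma(x)$. If $|\gamma|=k>K$, some coordinate has $\gamma_s\ge k/p\ge d$. Integrating by parts $d$ times in that coordinate gives
$$|F_\gamma|\le2^dD\{\gamma_s!/(\gamma_s-d)!\}^{-1/2}\le D(4ep/k)^{d/2}.$$
Cramér's inequality states that $|H_\gamma(x)|\le e^{|x|^2/4}$ (Indritz, 1961). There are at most $(k+1)^{p-1}$ indices of degree $k$. Summing over $k>K$ and putting $x=z/2$ proves the claim. $\square$

*Step 1: the Taylor remainder.* We claim that, for any fixed $C$ and all $x>0$,
$$\omega(x)-N\log(1-e^{-Cx})\ge c\,\mathcal E(N,m).\tag{12}$$
It suffices to bound the left side below by a multiple of each term of $\mathcal E$.

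If $x\ge(\log N)/(2C)$, then $\omega(x)\ge c\log^2N$. Otherwise the second term is at least $Ne^{-Cx}\ge\sqrt N\ge c\log^2N$.

If $x\ge1$, then $\omega(x)\ge m\ge N\log(1+m/N)$. If $x<1$, the left side is at least
$$cN\{\log(1+mx^2/N)+\log(1+x^{-2})\}\ge cN\log(1+m/N).$$
This proves (12).

Now insert (8) and (9) into $\mathbb E[g^2\mathcal R]$, with $x=\epsilon|z|$. Combine half of the exponent in (9) with (12), using $N-2\ge N/3$. The remaining integral $\int|z|^3e^{Cx-c\omega(x)/2}dz$ is bounded uniformly in $m$. Therefore
$$\mathbb E[g^2\mathcal R]\le Ce^{-c\mathcal E}.\tag{13}$$

*Step 2: a polynomial trial function.* Suppose that $\varrho\ge1$, $0<\delta\le\varrho$ and $T\ge 0$ have the following properties on the cube $[-2\varrho,2\varrho]^p$:

- $|V|\le T$;
- when one coordinate is moved by a complex number of modulus at most $\delta$, the function $V$ remains holomorphic and changes by at most $1$.

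Choose a smooth $\chi$ with $0\le\chi\le1$, supported in this cube and equal to one on $[-\varrho,\varrho]^p$, such that $|\partial^k\chi|\le(Cd/\varrho)^k$ for $k\le d$. To construct it, convolve the indicator of $[-3\varrho/2,3\varrho/2]$ with $d$ copies of a smooth density rescaled to $[-\varrho/(2d),\varrho/(2d)]$, and take the product over coordinates.

Put $F=\chi g$ and $F_t=\chi g/(g^2+t)$. On each complex disc just described, $\operatorname{Re}g^2$ is at least $e^{-1}\cos1$ times its central value. So $g$ and $g/(g^2+t)$ are bounded there by $Ce^{T/2}$, uniformly in $t>0$. Cauchy's estimate and Leibniz's rule then bound $\partial^dF$ and $\partial^dF_t$ by $Ce^{T/2}(Cd/\delta)^d$. Lemma 3 supplies $P,Q_t\in\mathcal P_K$ with
$$|P-F|\le\zeta W,\qquad|Q_t-F_t|\le\zeta W,\qquad\zeta=Ce^{T/2}K^p\Big(\frac{Cd}{\delta\sqrt K}\Big)^d .$$

Assume first that $\zeta$ is below a small constant. Then $|P|,|Q_t|\le2e^{T/2}W$. Also $\mathbb EP^2\ge c$, because $g\ge c$ on the unit cube. Write $\Omega=\mathbb E[g^21_{|Z|>\varrho}]$. Direct calculation gives
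$$\mathcal D(F)=\mathbb E[g^2(\chi^2\log\chi^2-\chi^2+1)]\le\Omega,\qquad J_t(F,F_t)\le\frac{(1-\chi^2)^2g^4}{(g^2+t)^2}.$$
The second bound implies $\int_0^\infty\mathbb EJ_t(F,F_t)\,dt\le\Omega$. By the mean value theorem and (8),
$$|\mathcal D(P)-\mathcal D(F)|\le Ce^T\zeta,\qquad\mathbb E[P^2\mathcal R]\le2\mathbb E[g^2\mathcal R]+C\zeta^2 .$$

Put $\tau=\zeta^{1/3}$. For $\tau\le t\le1/\tau$, the mean value theorem also gives
$$|J_t(P,Q_t)-J_t(F,F_t)|\le C\tau^{-1}e^{3T/2}\zeta W^4 .$$
By Lemma 2, the other values of $t$ contribute at most $\tau(1+\mathbb EP^4)$ to $\mathcal S_K(P)$. Hence $\mathcal S_K(P)\le\Omega+Ce^{2T}\zeta^{1/3}$. Now (11) and (13) yield
$$\Delta\le C\big(e^{-c\mathcal E}+\Omega+e^{2T}\zeta^{1/3}\big).\tag{14}$$
Since $\Delta\le C$, this also holds when $\zeta$ is not small.

*Step 3: choice of parameters.* As $\Delta$ is non-increasing in $K$, it suffices to find one suitable $K\le CN^{16}$.

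Suppose $m\ge N^4$, and take $\varrho=m^{1/6}$. By (8), $V$ is bounded on a complex neighbourhood of the cube of radius $c\varrho$. Cauchy's estimate allows $T=C$ and $\delta=c\varrho$. Take $d=N+2p$ and $K=\lceil C_1d^2\rceil$ with $C_1$ large. Then
$$\zeta\le Cd^{2p}(2\varrho)^{-d}\le Cm^{-N/6},$$
and (10) gives $\Omega\le Ce^{-cm^{1/3}}$. Since $\mathcal E\le2N\log m\le Cm^{1/3}$, (14) gives the result.

Suppose $m<N^4$, and take $\varrho=\sqrt m(1+c_0\log N)$ with $c_0$ small. By (8), $|V|\le CmN$ on a complex neighbourhood of the cube of radius $c\sqrt m$. So we may take $T=CN^5$ and $\delta=cN^{-3}$. Choose $d=\lceil C_1N^5\rceil$ and $K=\lceil C_2(d/\delta)^2\rceil\le CN^{16}$, with $C_1$ and $C_2$ large. Then $\zeta\le Ce^{T/2}K^pe^{-d}$, and hence $e^{2T}\zeta^{1/3}\le Ce^{-N^5}$. By (9), $\Omega\le Ce^{-c(m+\log^2N)}$. Since $\mathcal E\le m+\log^2N\le2N^4$, (14) again gives the result. $\square$

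### A.5 Proof of Theorem 3

We use the standard device of two inputs that a rule cannot distinguish (Traub et al., 1988). Fix $a$ and an integer $k$ with $2k>N$. Put
$$l_j^*(\eta)=l_j(\eta)-c_\kappa\tanh^{2k}\big[\kappa\{\eta-\eta_j(a)\}/4\big].$$
We have $|\tanh(\kappa z/4)|\le1$ for $|\operatorname{Im}z|\le\pi/\kappa$. By Cauchy's estimate, $l_j^*$ satisfies (A) with envelope $B_j+1$, for some $c_\kappa>0$ independent of $k$. It is a legitimate log-density at the observed response, since the removed mass can be assigned to other response values.

The functions $l_j^*$ and $l_j$ agree to order $N$ at $\eta_j(a)$. The value $\mathcal T$ at $a$ is therefore also a lower bound for the perturbed log-likelihood. With $Y(u)=c_\kappa\sum_j\tanh^{2k}\{\kappa\lambda_j^\top(u-a)/4\}$, this gives
$$\log L-\mathcal T\ge-\log\int e^{-Y}d\pi\ge\frac12\int\min(Y,1)\,d\pi .$$

The conditions on the loadings give a coordinate vector $e$ such that $|\lambda_j^\top e|\ge c$ for at least $cm$ indices $j$. Let $\tau\ge m^{-1/2}$. For each such $j$, at least one of the two points $u=\hat u\pm\tau e$ satisfies $|\lambda_j^\top(u-a)|\ge c\tau$. One of the points works for at least half of these indices. Since $|\lambda_j|\le M$, we have $Y\ge cm\tanh^{2k}(c\tau)$ on a ball of radius $c'\tau\le\tau$ about that point.

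On this ball, $h\ge h(\hat u)-C\omega(\tau)$. For $\tau\le1$ this follows from Taylor's theorem, (A) and regularity. For $\tau>1$ it follows from the additional hypothesis. Regularity also gives $\int e^{h-h(\hat u)}du\le Cm^{-p/2}$. The ball thus has posterior probability at least $ce^{-C\omega(\tau)}$. Uniformly in $a$,
$$\log L-\mathcal T\ge c\,e^{-C\omega(\tau)}\min\{1,\,m\tanh^{2k}(c\tau)\}.$$

Taking $k=r+1$ and $\tau=m^{-1/2}$ gives the first bound. For the second, take $2k\in\{N+1,N+2\}$.

- If $N\le m$, the choice $\tau=\sqrt{N/m}$ gives at least $ce^{-CN}(cN/m)^k$.
- If $N>m$, the choice $\tau=C\log N$ gives at least $ce^{-C(m+\log^2N)}$.

In each range this is at least $ce^{-C\mathcal E}$. $\square$

### A.6 Proofs of Corollaries 1 and 2

*Corollary 1.* Theorem 1(a) gives
$$\ell(\tilde\Psi)-\sum_i{\rm KL}(\tilde q_i\|\tilde\pi_i)\ge\ell_{K,N}(\tilde\Psi,\tilde\xi)\ge\ell(\hat\Psi)-\delta_n .$$
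For each $n$, Theorem 1(b) shows that $\sup_{K,N\ge k}\sum_i\Delta_i(K,N)$, evaluated at $\hat\Psi$, tends to zero almost surely as $k\to\infty$. Choose $k_n$ so that it exceeds $1/n$ with probability at most $1/n$. This proves (a).

For (b), the uniform law of large numbers and (a) show that $\hat\Psi$ and $\tilde\Psi$ are both consistent. With probability tending to one, $\nabla\ell(\hat\Psi)=0$ and $\nabla^2\ell\preceq-cnI$ on a fixed ball about $\Psi_0$. Hence $cn|\tilde\Psi-\hat\Psi|^2\le2\delta_n$. The usual expansion of the score gives the normal limit for $\hat\Psi$, and therefore for $\tilde\Psi$. $\square$

*Corollary 2.* In (a), $-1\le l''\le0$ and $B$ is bounded. Also $h(u)\le h(\hat u)-|u-\hat u|^2/2$ and $\omega(x)\le(m+1)x^2$. All units are therefore regular with a common constant. Theorem 2(b) gives $\delta_n\le1/n+Cne^{-c\log^2N}\to0$. The cost per unit is polynomial in $K$ and $N$, and both are $n^{o(1)}$.

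In (b), let $u_i^*$ be the stated maximizer. The inequality $h_i(\hat u_i)\ge h_i(u_i^*)$ gives $|\hat u_i|\le|u_i^*|$. Since $|l''(\eta)|\ge e^{-|\eta|}/4$, we obtain $s_i^2\le e^{C\sqrt{\log n}}/m$. Theorem 2(c) bounds the total error by $n^{1+o(1)}m^{-r}\to0$. $\square$

### A.7 Derivations for Section 4

Here $\kappa=2$, so the strip is $|\operatorname{Im}z|<\pi/4$.

*Poisson and Tweedie models.* The function $-l''$ is a non-negative combination of exponentials $e^{b\eta}$ with $|b|\le1$. Hence $B=|l''|$ suffices.

*Logit and negative binomial models.* Up to an affine function, $l$ is a negative multiple of a translate of $\varsigma(z)=\log(1+e^z)$. We have $\varsigma'''(z)=-\varsigma''(z)\tanh(z/2)$, and $|\tanh(z/2)|\le1$ in the strip. Moreover,
$$|\varsigma''(x+\mathrm is)|=\frac1{2(\cosh x+\cos s)}\le\frac65\varsigma''(x),\qquad\varsigma''(\eta+x)\le\varsigma''(\eta)e^{|x|}.$$
These inequalities give $B=\frac65|l''|$.

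*Probit model.* Let $X$ be standard normal conditioned on $X\le x$, with mean $\bar x$. Let $\chi$ be the characteristic function of $X-\bar x$. Integration along a horizontal line gives
$$\Phi(x+\mathrm is)=\Phi(x)\,e^{s^2/2-\mathrm is\bar x}\,\chi(s).$$
For this distribution, the Brascamp–Lieb (1976) inequality states that $\operatorname{Var}F(X)\le E\{F'(X)^2\}$. So the second and fourth central moments are at most $1$ and $5$. For $|s|<\pi/4$ it follows that $|\chi|\ge1-s^2/2>2/3$, $|\chi'|,|\chi''|\le1$ and $|\chi'''|\le\sqrt5$. Thus $\log\Phi$ is holomorphic in the strip, and
$$|(\log\Phi)'''(x+\mathrm is)|=|(\log\chi)'''(s)|\le\tfrac32\sqrt5+3\big(\tfrac32\big)^2+2\big(\tfrac32\big)^3<17 .$$

*Complementary log-log model.* For $y=0$, $l=-e^\eta$. For $y=1$, $l'(z)=w/(e^w-1)$ with $w=e^z$. If $|\operatorname{Im}z|\le\pi/3$, then $|e^w-1|\ge\operatorname{Re}w\ge|w|/2$, so $|l'|\le2$. Cauchy's estimate with radius $\pi/12$ gives $|l'''|<59$.

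*Beta model.* For $|\operatorname{Im}z|<\pi/2$, we have $|1-2\mu|\le1$ and $|\mu(1-\mu)|\le1/2$. Also $|D'(w)|\le\pi^2/6$ when $\operatorname{Re}w\ge1$. Hence (4) gives $|l'|\le1+\frac12\phi|\operatorname{logit}y|+\phi^2$. Cauchy's estimate with radius $\pi/4$ bounds $|l'''|$ by $32/\pi^2<4$ times this quantity.

## References

- Bach, F. (2022). Sum-of-squares relaxations for information theory and variational inference. arXiv:2206.13285.
- Bamler, R., Zhang, C., Opper, M. and Mandt, S. (2019). Tightening bounds for variational inference by revisiting perturbation theory. arXiv:1910.00069.
- Bianconcini, S. (2014). Asymptotic properties of adaptive maximum likelihood estimators in latent variable models. *Bernoulli* 20.
- Brascamp, H. J. and Lieb, E. H. (1976). On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems. *J. Funct. Anal.* 22.
- Braun, M. and McAuliffe, J. (2010). Variational inference for large-scale models of discrete choice. *J. Amer. Statist. Assoc.* 105.
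- Burda, Y., Grosse, R. and Salakhutdinov, R. (2016). Importance weighted autoencoders. *ICLR*.
- Cai, D., Modi, C., Margossian, C., Gower, R., Blei, D. and Saul, L. (2024). EigenVI: score-based variational inference with orthogonal function expansions. *NeurIPS*.
- Challis, E. and Barber, D. (2012). Affine independent variational inference. *NeurIPS*.
- Cui, C. and Xu, G. (2026). Marginal maximum likelihood estimation and asymptotic theory for latent variable models in high dimensions. arXiv:2609.16653.
- Davis, C. (1957). A Schwarz inequality for convex operator functions. *Proc. Amer. Math. Soc.* 8.
- Gallant, A. R. and Nychka, D. W. (1987). Semi-nonparametric maximum likelihood estimation. *Econometrica* 55.
- Hui, F. K. C., Warton, D. I., Ormerod, J. T., Haapaniemi, V. and Taskinen, S. (2017). Variational approximations for generalized linear latent variable models. *J. Comput. Graph. Statist.* 26.
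- Indritz, J. (1961). An inequality for Hermite polynomials. *Proc. Amer. Math. Soc.* 12.
- Komodromos, M., Evangelou, M. and Filippi, S. (2024). Logistic variational Bayes revisited. *ICML*; arXiv:2406.00713.
- Korhonen, P., Hui, F. K. C., Niku, J. and Taskinen, S. (2021). Fast, universal estimation of latent variable models using extended variational approximations. arXiv:2107.02627. Journal version: *Stat. Comput.* 33, 26 (2023).
- Marlin, B. M., Khan, M. E. and Murphy, K. P. (2011). Piecewise bounds for estimating Bernoulli-logistic latent Gaussian models. *ICML*.
- Raudenbush, S. W., Yang, M.-L. and Yosef, M. (2000). Maximum likelihood for generalized linear models with nested random effects via high-order, multivariate Laplace approximation. *J. Comput. Graph. Statist.* 9.
- Traub, J. F., Wasilkowski, G. W. and Woźniakowski, H. (1988). *Information-Based Complexity*. Academic Press.
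- Wang, C. and Blei, D. M. (2013). Variational inference in nonconjugate models. *J. Mach. Learn. Res.* 14.
- *A unified divergence analysis and a higher-order family for skew-symmetric posterior approximations* (2026). arXiv:2612.38360.
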